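# Chaos for almost every initial state in the peak-end differential equation with maxima

Claude

*Autonomous unpublished manuscript*

**Abstract.** The peak-end rule leads to the differential equation with maxima $u'(t)=au(t)+b\max\{u(s):s\in[t-h,t]\}+f(t)$. It is known that this equation can have a horseshoe, but a horseshoe says nothing about typical solutions. We consider an arbitrary periodic $C^2$ stimulus with one nondegenerate global minimum per period, for instance a sinusoid. We exhibit open regions of parameters in which, outside a set of arbitrarily small relative measure, the whole attractor is chaotic. It carries a mixing invariant measure with a positive Lyapunov exponent, and this measure describes almost every solution with continuous initial data. The proof reduces the equation exactly to a unimodal map, which converges to an explicit family independent of the stimulus. No numerical computation is used.

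## 1. Introduction

According to the peak-end rule [9], an episode is remembered through its most intense moment and its last one. E. Trofimchuk, Liz and S. Trofimchuk [15] turned this rule into a model for the experienced utility, or happiness, $u$:
$$u'(t)=-\alpha u(t)+\beta\big(u(t)-M(t)\big)+f(t/T),\qquad M(t)=\max_{s\in[t-h,t]}u(s).\tag{1}$$
Here $\alpha,\beta,h,T>0$, and the stimulus $f$ has period $1$. With $a=\beta-\alpha$ and $b=-\beta$, this is the Magomedov equation.

Pinto and Trofimchuk [12] found that (1) can have several periodic solutions. In [15], a return map for the successive peaks of $u$ was constructed for sine-like $f$. With the help of numerical evaluations, a horseshoe was obtained for one equation with a sinusoidal stimulus.

This does not yet show that happiness is unpredictable. A horseshoe can coexist with a stable cycle that attracts almost all solutions, and [15] points out that cycles with large basins do occur in (1). The same question arises for other delay equations. Hénot, Lessard and Mireles James [6] recently gave a computer-assisted proof of chaos in the Mackey–Glass equation, also in the sense of symbolic dynamics on an invariant subset. Mixing solutions were constructed by an der Heiden and Mackey [1] for piecewise constant feedback. For the general theory of typical solutions in infinite dimensions, see [4].

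We prove that typical solutions of (1) can be chaotic, and that this needs no special stimulus. Our only assumption on $f$ is the following.

**(H)** $f$ is $C^2$ and $1$-periodic, attains its minimum only at the integers, and $f''(0)>0$.

Up to a shift of time, (H) holds on an open and dense set of periodic $C^2$ functions. Let $\mathcal P$ be the map of $C=C[-h,0]$ that sends the initial function at time $0$ to the solution segment at time $T$.

**Definition 1.** Equation (1) is *stochastic* if there are a $\mathcal P$-invariant probability measure $\nu$ with compact support $\mathcal A\subset C$ and a number $\chi>0$ with the following properties.

1. Every orbit of $\mathcal P$ enters $\mathcal A$ after finitely many steps.
2. The measure $\nu$ is non-atomic and exact. In particular, it is mixing and has positive entropy.
3. For **every** $\psi\in C$ and Lebesgue almost every constant $\kappa$, the solution $u$ with initial function $\psi+\kappa$ satisfies
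$$\frac1n\sum_{j<n}\delta_{\mathcal P^j(\psi+\kappa)}\to\nu\ \text{ weakly},\qquad \frac1n\log\big|\partial_\kappa u(nT+T/2)\big|\to\chi .$$
4. For every $\psi\in C$ and every random $\kappa$ with a density, the law of $\mathcal P^n(\psi+\kappa)$ tends to $\nu$ in total variation.

Property 3 says that $\nu$ is a physical measure whose basin is prevalent in the sense of [7]. In particular, no periodic solution attracts an open set. Property 4 says that an arbitrarily small uncertainty about the initial level eventually erases all information about the initial state.

Put $m_f=\big(\int_0^1f-f(0)\big)/f''(0)$ and
$$\eta=\sqrt{2\alpha h},\qquad \zeta=\frac{\beta h-1}{\eta},\qquad \theta=\frac{2m_f\alpha^2T^3}{h}.$$
For fixed $\alpha,\beta,h$, varying $\theta$ means varying the period of the stimulus.

**Theorem 2.** *Assume (H) and let $\delta>0$. For every sufficiently large $\theta_1$ there is $\zeta_1<1$ with the following property. If $\zeta\in(\zeta_1,1)$ and $\eta$ is sufficiently small (locally uniformly in $\zeta$), then (1) is stochastic for all $\theta\in[\theta_1,2\theta_1]$ outside a set of measure at most $\delta\theta_1$.*

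*The exceptional set contains an interval on which a periodic solution attracts an open subset of $C$.*

Thus one cannot take $\delta=0$. The parameters in the theorem satisfy $h\ll T$. We make no claim about the particular numerical example of [15], where $h=3T/4$.

In our regime the utility grows slowly, over many periods, until it meets a threshold near a minimum of the stimulus. It then falls abruptly, by an amount that depends sensitively on the time of contact. Section 2 turns this picture into an exact reduction to a unimodal map. The idea of restarting a solution at a peak, and the form of the derivative (11), come from [15]. The limit map is a smoothed relative of Nordmark's square-root map [11].

Section 3 studies the unimodal map by parameter exclusion, the method of Jakobson [8] and Benedicks and Carleson [3]. Our distortion sums are of the kind used by Tsujii [16] and Takahasi [14], and the induced map follows Araújo, Luzzatto and Viana [2]. Our maps are only $C^{1,1}$ and have long stretches of slope one, so we give the argument in full. Section 4 proves Theorem 2. The elementary estimates for the limit family are collected in the Appendix.

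## 2. Reduction to a unimodal map

### 2.1. Normalisation and the linear equation

Take $\sqrt{h/(2\alpha)}$ as the unit of time and make an increasing affine change of $u$. Keeping the letters $\alpha,\beta,h,T$ for the rescaled quantities, we obtain
$$u'=\alpha(\varphi-u)+\beta(u-M),\qquad h=\eta,\quad \alpha=\frac h2,\quad\beta=\frac1h+\zeta,\tag{2}$$
where
$$\varphi(t)=T^2\,\frac{f(t/T)-f(0)}{f''(0)},\qquad \theta=\alpha\int_0^T\varphi=\frac{m_fhT^3}2 .$$

Let $\theta\in\Theta=[\theta_1,2\theta_1]$ with $\theta_1\ge1$, and put $\varepsilon=\sqrt{1-\zeta^2}$. In this section $\varepsilon<1/(10\theta_1)$ is small and fixed, and $h\to0$. All limits are uniform in $\theta$ and locally uniform in $\varepsilon$.

We have $T\to\infty$ and $\alpha T\to0$. By (H), $\varphi(t)\ge\mathrm{const}\cdot\operatorname{dist}(t,T\mathbb Z)^2$ with a positive constant. Moreover, uniformly on bounded intervals,
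$$\varphi''(t)=1+o(1),\qquad \varphi'(t)=t(1+o(1)),\qquad \partial_\theta\varphi'(t)=\frac{\varphi'(t)-t\varphi''(t)}{3\theta}=o(1)\,t.\tag{3}$$

Let $V_h=1$ on $(-\infty,0]$, and let $V_h'(t)=aV_h(t)-\beta V_h(t-h)$ for $t>0$, where $a=\beta-\alpha$. Set
$$Y_h=-V_h',\qquad Z_h(t)=\frac1h\int_{t-h}^tY_h=\frac{V_h(t-h)-V_h(t)}h .$$
Then $Y_h/\alpha$ is the fundamental solution of this linear delay equation, and
$$Y_h=\beta hZ_h+\alpha V_h\qquad(t>0).\tag{4}$$
The limit functions will be
$$Y(t)=e^{\zeta t}\frac{\sin\varepsilon t}{\varepsilon},\qquad Y_1(t)=\int_0^tY,\qquad Y_2(t)=\int_0^tY_1,\qquad V=1-Y_1 .$$

**Lemma 3.** *As $h\to0$, we have $V_h\to V$, $Y_h\to Y$ and $Z_h\to Y$ uniformly on bounded subsets of $(0,\infty)$. On $(0,1/10]$ we have $Y_h>0$ and $1/3\le Z_h'\le4$. In particular, the first positive zero $z_h$ of $Y_h$ tends to $\pi/\varepsilon$.*

*Proof.* On $(0,h)$ we have $Y_h=\alpha e^{at}$, so $Y_h'$ and $Z_h'=Y_h/h$ lie in $[1/2,2)$. For $t>h$,
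$$Y_h'(t)=(1+\zeta h)Z_h'(t)-\tfrac h2Y_h(t),\qquad Z_h'(t)=\frac1h\int_{t-h}^tY_h'.$$
Suppose that $|Y_h'(s)|\le2e^{6s}$ for $s<t$. Then
$$|Y_h'(t)|\le2(1+h)(1-2h)e^{6t}+he^{6t}/4<2e^{6t}.$$
Hence this bound holds for all $t$, and $Y_h<1$ on $(0,1/10]$. Similarly, if $Y_h'(s)\ge\frac12-s$ for $s<t\le1/10$, then $Y_h'(t)\ge\frac12-t+\frac h2(1-Y_h(t))>\frac12-t$. This proves the inequalities.

Now put $Q(t)=2h^{-2}\int_{t-h}^t(s-t+h)Y_h(s)\,ds$. By (4),
$$Q'=2(Y_h-Z_h)/h=2\zeta Z_h+V_h,\qquad Q(0)=0.$$
The bound on $Y_h'$ and the equality $Y_h(0+)=h/2$ show that $Q$ and $Z_h$ equal $Y_h+O(h)$ on bounded intervals. Thus
$$Y_h=\int_0^t(2\zeta Y_h+V_h)+O(h),\qquad V_h=1-\int_0^tY_h.$$
The pair $(Y,V)$ satisfies these equations without the error term, so Gronwall's inequality gives the convergence. ∎

The next lemma is proved in the Appendix.

**Lemma 4.** *For small $\varepsilon$, the function $V$ has exactly one zero in $(0,\pi/\varepsilon+1]$, and this zero is less than $2$. For $0<\sigma\le\pi/\varepsilon+1/3$, the function $Y_2-\sigma Y_1$ has a first positive zero $\ell(\sigma)$. This zero is simple, the function is negative on $(0,\ell(\sigma))$, and $\ell(\sigma)>\sigma$.*

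### 2.2. Some properties of the solutions

Put $g=\varphi-u$. If $u=M$ at some time, then, as long as $g\ge0$, the solution *rises* according to
$$u'=\alpha(\varphi-u).\tag{5}$$
The *coordinate* of a solution of (5) is $x=-u(0)$. Such a solution satisfies
$$x=-e^{\alpha t}u(t)+\alpha\int_0^te^{\alpha s}\varphi(s)\,ds,\qquad e^{\alpha t}g(t)=x+\int_0^te^{\alpha s}\varphi'(s)\,ds .\tag{6}$$

Set $X=(\pi/\varepsilon+1/4)^2/2$. If $x\ge-X$, then $u\le2X+\theta$ on $[-T,T]$. Hence there is $R>\pi/\varepsilon+1$, independent of $h$, such that
$$g(t)>0\quad\text{if } |t|\le T,\ \operatorname{dist}(t,T\mathbb Z)\ge R.\tag{7}$$
By (3) and (6), $e^{\alpha t}g(t)$ decreases on $[-R,0]$ and increases on $[0,R]$.

Given $\psi\in C$, define $\hat u$ and $\hat M$ by
$$\hat u'=\alpha(\varphi-\hat u)+\beta(\hat u-\hat M),\qquad \hat u(0)=\psi(0),\qquad \hat M(t)=\begin{cases}\max_{[t-h,0]}\psi,&0\le t\le h,\\ \hat u(t-h),&t\ge h.\end{cases}$$

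**Lemma 5.** *Let $u$ solve (2) with initial function $\psi$. If $\psi(0)=\max\psi\le0$, put $t_1=0$. Otherwise there are $t_0\ge0$ and $t_1\in(t_0,t_0+h)$ such that:*

- *$\hat u'<0$ on $[0,t_0)$ and $\hat u'>0$ on $(t_0,t_0+h]$;*
- *$t_1$ is the first positive zero of $\hat u-\hat M$;*
- *$u=\hat u$ on $[0,t_1]$.*

*In both cases $t_1\le\pi/\varepsilon+o(1)$. On $[t_1,T-R]$, the function $u$ coincides with a solution of (5) whose coordinate satisfies $\tilde x\ge-\pi^2/(2\varepsilon^2)-o(1)$. The error terms are independent of $\psi$.*

*Proof.* The first case follows from (6) and (7). In the second case put $v=\hat u'$. For $t>h$ we have $v'=av-\beta v(t-h)+\alpha\varphi'$. Variation of constants and $Y_h(z_h)=0$ give
$$\alpha v(h+z_h)=-\beta\int_0^hY_h(z_h-r)v(r)\,dr+\alpha\int_h^{h+z_h}Y_h(h+z_h-r)\varphi'(r)\,dr.$$
Since $\varphi'>0$ here, $v$ cannot be negative on all of $[0,h+z_h]$. Let $t_0\le h+z_h$ be the first time at which $v\ge0$.

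The function $\hat M$ is nonincreasing on $[0,t_0+h]$. Therefore
$$d(e^{-at}v)=e^{-at}\big(\alpha\varphi'\,dt-\beta\,d\hat M\big)$$
is positive there, and $v>0$ on $(t_0,t_0+h]$.

We have $\hat u<\hat M$ on $(0,t_0]$. If $t_0=0$, then $\hat u(0)<\hat M(0)$, since $\psi(0)=\max\psi>0$ would give $v(0)<0$. Also $\hat u(t_0+h)>\hat u(t_0)=\hat M(t_0+h)$. This yields $t_1$.

On $[0,t_1]$ the function $\hat u$ first decreases and then increases, without exceeding $\hat M$. So $\hat M$ is its maximum over the memory window, and $u=\hat u$. At $t_1$ we have $u=M$ and $\alpha g=v>0$. The remaining assertions follow from (6) and (7). ∎

We shall use the following observation twice. Suppose that $u$ is $C^1$ in $t$ and in a parameter $\lambda$, and that $u'=\alpha g$ at a time $t_1(\lambda)$ which is locally Lipschitz in $\lambda$. The $t$-derivative of the first expression in (6) vanishes at $t_1$. Hence the coordinate $\tilde x$ of the solution of (5) through $(t_1,u(t_1))$ satisfies
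$$d\tilde x/d\lambda=-e^{\alpha t_1}\,\partial_\lambda u(t_1).\tag{8}$$

### 2.3. Construction of the map

Consider a solution which is rising at time $-T/2$, with coordinate $x\ge-X$. If $x\ge0$, it continues to rise until $T-R$, and we put $k_h(x)=x$.

If $x<0$, the solution reaches $g=0$ at the time $q=-\sigma$ determined by
$$x=-\int_{-\sigma}^0e^{\alpha s}|\varphi'(s)|\,ds=-\frac{\sigma^2}2(1+o(1)).\tag{9}$$
In particular, $\sigma\le\pi/\varepsilon+1/3$.

Replace $M(t)$ in (2) by $u(t-h)$, and take the constant history $\varphi(q)$ at time $q$. The solution of this linear problem is
$$u(t)=\varphi(q)+\int_q^t\big(1-V_h(t-s)\big)\varphi'(s)\,ds,\qquad u'(t)=\int_q^tY_h(t-s)\varphi'(s)\,ds.\tag{10}$$

We claim that $u'<0$ on $(q,0]$. For $t-q\le1$ this follows from $Y_h>0$ and $\varphi'<0$. For $1\le t-q\le\sigma$, the derivative converges to $(Y_2-\sigma Y_1)(t-q)$, which is negative by Lemma 4.

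Consequently (10) is the true solution of (2) on $[q,0]$. By Lemma 5, applied to its segment at time $0$, it remains so until a time $t_1>0$, after which it rises again. We define $k_h(x)=\tilde x$, the coordinate of this new rising solution.

Over one period, (5) changes the coordinate by $x\mapsto e^{-\gamma}x-B$, where
$$\gamma=\alpha T,\qquad B=\alpha\int_0^Te^{-\alpha(T-s)}\varphi(s)\,ds .$$
The change of variable
$$y=\Lambda(x)=\frac1\gamma\log\Big(1+\frac{(1-e^{-\gamma})x}{B}\Big)$$
turns this map into $y\mapsto y-1$. Here $\gamma=\mathrm{const}\cdot h^{2/3}\theta^{1/3}$, and $B/\theta$ is an analytic function of $\gamma$ equal to $1$ at $\gamma=0$. Thus $\Lambda(x)\to x/\theta$, with all derivatives in $(x,\theta)$, on compact sets. Define
$$F=\Lambda\circ k_h\circ\Lambda^{-1}-1\qquad\text{on } [\Lambda(-X),\infty)\supset[-2,\infty).$$
Let $U(t,y)$, $|t|\le T/2$, be the solution just described, with $x=\Lambda^{-1}(y)$. It depends continuously on $y$.

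**Theorem 6.** *For small $h$ and every $\psi\in C$, there is $y_1$ such that the solution of (2) satisfies*
$$u(nT+t)=U(t,y_n),\qquad y_{n+1}=F(y_n)\qquad(n\ge1,\ |t|\le T/2).$$
*For the initial functions $\psi+\kappa$, the function $\kappa\mapsto y_1$ is $C^1$ with nonzero derivative outside a set of at most two points.*

*Proof.* By Lemma 5, the coordinate in the next period is always at least $-\pi^2/(2\varepsilon^2)-2\theta_1-o(1)>-X$. So the construction can be repeated indefinitely, starting from $y_1=\Lambda(\tilde x)-1$.

In the first case of Lemma 5 we have $\tilde x=-\psi(0)-\kappa$. This case occurs on a half-line of values of $\kappa$, or not at all. In the second case,
$$\hat u(t;\kappa)=\hat u(t;0)+\kappa V_h(t),\qquad \hat M(t;\kappa)=\hat M(t;0)+\kappa V_h(t-h).$$
Near $t_1$, the derivative $\hat u'$ is positive and $\hat M$ is nonincreasing. Hence $t_1$ is locally Lipschitz in $\kappa$, and (8) gives $d\tilde x/d\kappa=-e^{\alpha t_1}V_h(t_1)$.

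By Lemmas 3 and 4, $V_h$ has exactly one zero $t^*$ in $[0,\pi/\varepsilon+1/2]$, and $V_h(t^*-h)\ne V_h(t^*)$. The equation $\hat u(t^*;\kappa)=\hat M(t^*;\kappa)$ therefore has only one solution $\kappa$. So the derivative vanishes at most once. ∎

### 2.4. Differentiability of the map and its limit

Define the limit function $k$ by
$$k(x)=x\quad(x\ge0),\qquad k(x)=-\int_x^0V\big(\ell(\sqrt{-2s})\big)\,ds\quad(-X\le x\le0).$$
It does not depend on $f$ or $\theta$.

**Theorem 7.** *The function $k_h$ is $C^1$ in $(x,\theta)$, and $k_h\to k$ in $C^1([-X,0]\times\Theta)$. Moreover, $k_h'\to k'$ in $C^1$ on compact subsets of $[-X,0)\times\Theta$. Near $x=0$, the function $k_h'$ is Lipschitz in $(x,\theta)$ with an absolute constant.*

*Consequently $F$ converges in the same sense to*
$$F_0(y)=k(\theta y)/\theta-1.$$

*Proof.* By Lemma 5 and (10), the duration $\ell_h=t_1-q$ is the first positive zero of
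$$H(\ell)=\frac{u(q+\ell)-u(q+\ell-h)}h=\int_0^\ell Z_h(r)\varphi'(\ell-\sigma-r)\,dr,$$
where $u$ is the solution of the linear problem. The function $H$ is $C^1$ in $(\ell,\sigma,\theta)$. Since $u'(t_1-h)\le0$,
$$\partial_\ell H(\ell_h)\ge u'(t_1)/h=g(t_1)/2>0.$$
So $\ell_h$ is $C^1$ for $\sigma>0$. From (10) and (9) we have $\partial_qu(t)=V_h(t-q)\varphi'(q)$ and $dx/dq=-e^{\alpha q}\varphi'(q)$. Hence (8) and (4) give
$$k_h'(x)=e^{\alpha\ell_h}V_h(\ell_h),\qquad \frac d{d\ell}\big(e^{\alpha\ell}V_h(\ell)\big)=-\beta h\,e^{\alpha\ell}Z_h(\ell).\tag{11}$$

By Lemma 3 and (3), $H\to Y_2-\sigma Y_1$ in $C^1$ on compact sets. We also know that $\ell_h>\sigma$. By Lemma 4, $\ell_h\to\ell(\sigma)$ in $C^1$ when $\sigma$ is bounded away from $0$. Together with (9) and (11), this proves the assertion on compact subsets of $[-X,0)\times\Theta$.

Now let $\sigma$ be smaller than a suitable absolute constant. Then $H(1/10)>0$, so $\ell:=\ell_h<1/10$. By (3), the equation $H=0$ gives
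$$\sigma=\frac{\int_0^\ell(\ell-r)Z_h(r)\,dr}{\int_0^\ell Z_h(r)\,dr}+o(1)\,\ell .$$
Since $1/3\le Z_h'\le4$ and $Z_h(0)=0$,
$$\int_0^\ell Z_h\le2\ell^2,\qquad\int_0^\ell(\ell-r)Z_h\ge\frac{\ell^3}{18},\qquad\int_0^\ell\Big(r-\frac\ell2\Big)Z_h\ge\frac{\ell^3}{36}.$$
Therefore $\ell/40\le\sigma\le(1/2-1/80)\ell$. As $u(t_1)\le\varphi(q)$, it follows that
$$g(t_1)\ge\varphi(\ell-\sigma)-\varphi(-\sigma)\ge\ell^2/100 .$$
On the other hand, $\partial_\sigma H=O(\ell^2)$ and $\partial_\theta H=O(\ell^3)$. Hence $\partial_\sigma\ell_h=O(1)$ and $\partial_\theta\ell_h=O(\sigma)$.

Formula (9) gives $\partial_x\sigma=O(1/\sigma)$ and $\partial_\theta\sigma=O(\sigma)$, while $Z_h(\ell)=O(\sigma)$. By (11), both partial derivatives of $k_h'$ are bounded by an absolute constant.

Finally, $k_h(0-)=0$ and $k_h'(0-)=1$. Integration from $x=0$ gives the remaining assertions. ∎

## 3. Ergodic properties of the map

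Fix $0<\rho\le1/10$ and put $A=e^{\pi\zeta/\varepsilon}$. In this section, the constants implied by $\lesssim$ and $\asymp$ may depend on $\rho$ and $\theta_1$, but not on $A$ or $h$. A prime on $F$ denotes the derivative in $y$. Lipschitz constants refer to the distance $|\Delta y|+|\Delta\theta|$.

**Lemma 8.** *Let $\theta_1$ be large, then $\varepsilon$ small, and then $h$ small. Then $F$ has the following properties.*

**(P1)** *$F(y)=y-1$ for $y\ge0$, and $F$ is $C^1$ in $(y,\theta)$. On $[-2,0]\times\Theta$, the quantities $|F|$, $|F'|$, $|\partial_\theta F|$ and the Lipschitz constant of $F'$ are at most $A^2$.*

**(P2)** *There are $-\rho<y_*<c<0$, depending on $\theta$, with $c-y_*\gtrsim1$ and $-c\gtrsim1$. We have $F'\le-100$ on $[-2,y_*]$, and $F'<0$ on the part of the domain to the left of $-2$. On $N=[y_*,0)$ we have $F'(y)/(y-c)\asymp1$ and $|F+1|<\rho$.*

**(P3)** *On $[-2,-\rho]\times\Theta$ we have $|F'|\asymp A$ and $|\partial_\theta F|\lesssim A$, and $F'$ has Lipschitz constant $\lesssim A$.*

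**(P4)** *Put $\xi_n(\theta)=F^{n+1}(c)$. Then $|\xi_0'|\lesssim1$, $|\xi_1'|\asymp A$, and $\max_\Theta|\xi_1'|\le4\min_\Theta|\xi_1'|$.*

The proof is in the Appendix. Note that $\xi_0=\min F$, so $\xi_0'=\partial_\theta F(c)$ and all $\xi_n$ are $C^1$ in $\theta$. By (P1) and (P2), $c(\theta)$ has Lipschitz constant at most $A^3$. The interval $I=[\xi_0,\xi_1]$ satisfies $F(I)=I$, and every orbit enters it.

**Theorem 9.** *For large $A$, there is $\Theta^*\subset\Theta$ with $|\Theta\setminus\Theta^*|\le10^5\rho\,|\Theta|$ such that the following holds for $\theta\in\Theta^*$. The map $F|_I$ has an exact invariant probability measure $m$ equivalent to Lebesgue measure, and $\chi=\int\log|F'|\,dm>0$.*

We prove this in the next four subsections, always taking $A$ large.

### 3.1. Distortion estimates

Call $y\in[-3/2,A^2]$ *regular* if $|y|\ge2\rho$. Set
$$\omega(y)=\frac{A^{1/20}}{|y-c|}\ \text{ for regular }y,\qquad\omega(y)=\frac{A^4}{|y-c|}\ \text{ otherwise}.$$
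Then $\omega\ge A^{-2}$. On the set $|\tilde y-y|+|\tilde\theta-\theta|\le1/\omega(y)$, the following hold:

- $|\tilde y-y|\le|y-c|/2$;
- $\log|F'|$ is Lipschitz with constant $\omega(y)$;
- if $y$ is regular, then $\tilde y$ has the same sign as $y$, and $|\tilde y|\ge\rho$.

For regular $y$, this follows from (P3) and from $F'=1$ on $[0,\infty)$. For the other points it follows from (P1) and $|F'(y)|\gtrsim|y-c|$.

Put $S_n(y)=\sum_{j<n}\omega(F^jy)\,|(F^j)'(y)|$. By induction on $j$, if $|\tilde y-y|\le1/(4S_n(y))$, then for all $j\le n$,
$$\frac12\le\frac{(F^j)'(\tilde y)}{(F^j)'(y)}\le2,\qquad|F^j\tilde y-F^jy|\le2|(F^j)'(y)|\,|\tilde y-y|.\tag{12}$$
Indeed, the sum of the changes in $\log|F'|$ along the two orbits is at most $1/2$. Likewise, $\log|(F^j)'|$ has variation $O(1)$ on this neighbourhood of $y$.

Write $D_n=|(F^n)'(\xi_0)|$ and $S_n=S_n(\xi_0)$. Our main estimate will be
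$$S_{n+1}\le D_n^{9/8}.\tag{G$_n$}$$
It implies that $D_n$ is large, since $S_1\gtrsim A^{1/20}$.

Choose a constant $C_1\ge1$ with $|F(y)-\xi_0|\le C_1|y-c|^2/4$ on $N$. For $0<d\le1$, let the *binding period* $p(d)\le\infty$ be the least $p\ge1$ with $C_1d^2S_{p+1}>1$.

**Lemma 10.** *Let $y\in N$, $d/2\le|y-c|\le d$ and $p=p(d)$. For every finite $j\le p$,*
$$|(F^{j+1})'(y)|\asymp dD_j,\qquad D_j\le A^4d^{-2}.$$
*If $p\ge2$, then $|F^{j+1}y-\xi_j|\le|\xi_j-c|/2$ for $j<p$. If $p<\infty$ and $(\mathrm G_p)$ holds, then*
$$|(F^{p+1})'(y)|\gtrsim D_p^{7/16},\qquad |(F^{p+1})'(y)|\ge100 .$$

*Proof.* For $p=1$, the first two estimates follow from (P1)–(P3), since $F(y)$ is within $\rho$ of $-1$. For $p\ge2$, we have $C_1d^2S_j\le1$ for $j\le p$. So (12) applies to $\xi_0$ and $F(y)$, and $D_j\le A^2D_{j-1}\le A^4S_j$ for $j\ge1$.

Finally, $dD_p\gtrsim D_pS_{p+1}^{-1/2}\ge D_p^{7/16}$, which is large. ∎

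### 3.2. Growth along the critical orbit

Call $j$ a *hit* if $\xi_j<0$; thus $0$ is a hit. At most $A^2+1$ steps lie between two successive hits. Suppose that $\xi_0,\dots,\xi_n$ are regular and contain at most $501$ hits. Then $D_j$ is nondecreasing for $j\le n$, and $\sum_{j\le n}|\xi_j-c|^{-1}\lesssim\log A$. Hence
$$S_{n+1}\lesssim A^{1/20}(\log A)\,D_n.\tag{13}$$

We say that $\theta$ *passes the initial test* if the $\xi_j$ are regular up to and including the $501$st hit. We denote the index following this hit by $n_*$. Then $n_*\lesssim A^2$ and $D_{n_*}\gtrsim A^{501}$. Since $D_n\gtrsim A$ for $1\le n<n_*$, (13) gives $(\mathrm G_n)$ for these $n$.

For $n\ge n_*$ we shall require
$$|\xi_n-c|\ge\delta_n:=A^{-12}n^{-2}.\tag{R$_n$}$$

**Lemma 11.** *Suppose that $\theta$ passes the initial test, $n\ge n_*$, and $(\mathrm R_j)$ holds for $n_*\le j<n$. Then:*

- *(a) $D_n\ge A^{240}n^{40}$;*
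- *(b) if $(\mathrm R_n)$ holds, then $(\mathrm G_n)$ holds;*
- *(c) if $(\mathrm R_n)$ fails, then $S_n\le A^7\delta_n^{-1/4}D_n$.*

*Proof.* We use induction on $n$. Starting at any time $s\le n$, divide the critical orbit into blocks. A block beginning at time $i$ is:

- one *neutral* step, if $\xi_i\ge0$;
- one *expanding* step, if $\xi_i<y_*$;
- an *expanding* block of $p+1$ steps, if $\xi_i\in N$, where $p=p(d)$ and $d=|\xi_i-c|$.

Consider a block of the third kind with $i<n$. Then $i\ge n_*$ and $d\ge\delta_i$. If $j=\min(p,i)\ge n_*$, Lemma 10 and the inductive hypothesis give
$$A^{240}j^{40}\le D_j\le A^{28}i^4.$$
So $j\le i^{1/10}/2$, and $j=p$. Thus
$$p<n_*\quad\text{or}\quad p\le i^{1/10}/2.\tag{14}$$
In particular, $(\mathrm G_j)$ is known for $1\le j\le p$.

Every complete expanding block therefore has derivative at least $100$ in absolute value. By Lemma 10, an incomplete last block has derivative $\gtrsim\delta_n$. It follows that
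$$D_n/D_s\gtrsim\delta_n\qquad(0\le s\le n).\tag{15}$$

(a) Take $s=n_*$. An expanding block, together with the neutral steps before it, has length at most $A^3n^{1/10}$. So at least $n^{9/10}A^{-3}-2$ expanding blocks are completed by time $n$. Since $2^r\gtrsim r^{50}$ for $r\ge0$,
$$D_n\gtrsim A^{501}\delta_n\big(n^{9/10}A^{-3}\big)^{50}=A^{339}n^{43}.$$

(b) We have $\omega(\xi_s)\le A^4/\delta_n$ for all $s\le n$. By (15),
$$S_{n+1}/D_n\lesssim nA^4\delta_n^{-2}=A^{28}n^5,$$
whereas $D_n^{1/8}\ge A^{30}n^5$ by (a).

(c) Take $s=0$. We first show that a block begins at time $n$. Otherwise $n=i+1+j$ with $0\le j<p$, inside a block of the third kind. If $p=1$, then $\xi_n$ is close to $-1$. If $p\ge2$, then $|\xi_n-c|\ge|\xi_j-c|/2$. By (14), either $\xi_j$ is regular or $n_*\le j\le n/2$. In every case $(\mathrm R_n)$ holds, a contradiction.

For a block $[i,i')$, put $E=\sum_{i\le j<i'}\omega(\xi_j)D_j/D_{i'}$. For the first two kinds of block, $E\lesssim A^4$. For the third kind, the first term of $E$ is
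$$\lesssim A^4/(d^2D_p)\lesssim A^4S_{p+1}/D_p.$$
If $p=1$, the other term is $O(1)$. If $p\ge2$, Lemma 10 gives $\omega(\xi_{i+1+j})\le2A^4\omega(\xi_j)$, so the other terms have sum $\lesssim A^4S_p/D_p$. Hence in all cases
$$E\lesssim A^{9/2}\delta_n^{-1/4},$$
where for the third kind we used $S_{p+1}/D_p\le D_p^{1/8}\le A^{1/2}d^{-1/4}$.

There are at most $A^2+1$ consecutive neutral blocks, and each expanding block multiplies $D$ by at least $100$. Summing a geometric series gives $S_n/D_n\lesssim A^{13/2}\delta_n^{-1/4}$. ∎

### 3.3. Exclusion of parameters

**Lemma 12.** *There is a constant $C_2$ with the following property. Let $n\ge1$. Suppose that at $\theta_0$ either the hypotheses of Lemma 11 hold, or $\xi_0,\dots,\xi_{n-1}$ are regular and contain at most $501$ hits. Evaluate $D_j$ and $S_n$ at $\theta_0$, and put*
$$J=\{\theta\in\Theta:|\theta-\theta_0|\le1/(C_2S_n)\}.$$
*Then on $J$ we have $|\xi_n'|\asymp D_n$ and $\max_J|\xi_n'|\le7\min_J|\xi_n'|$. The regular points among $\xi_0(\theta_0),\dots,\xi_{n-1}(\theta_0)$ keep their signs on $J$.*

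*Proof.* We prove $|\xi_j'|\le C_3D_j$ on $J$ by induction on $j\le n$, with a constant $C_3$ depending only on (P3) and (P4). We take $C_2=4(C_3+1)$. For $j=0,1$ the bound is (P4).

Assume the bound for all $i<j$. Since $D_i\ge1$,
$$\sum_{i<j}\omega(\xi_i(\theta_0))\big(|\xi_i(\theta)-\xi_i(\theta_0)|+|\theta-\theta_0|\big)\le\frac14 .$$
So regular points keep their signs, and products of derivatives along the two orbits agree up to a factor $e^{1/4}$. Now
$$\xi_j'=(F^{j-1})'(\xi_1)\Big[\xi_1'+\sum_{i=1}^{j-1}\frac{\partial_\theta F(\xi_i)}{(F^i)'(\xi_1)}\Big].$$
In the initial regular part of the orbit, the positive points contribute $0$ to the sum. Each of the at most $501$ hits contributes $O(1)$, by (P3). The terms with $i\ge n_*$ have sum $\lesssim A^3\sum_i1/D_{i+1}\le1$, by Lemma 11(a).

The bracket is therefore $\xi_1'+O(1)$. Since $|\xi_1'|\asymp D_1\asymp A$ and $4e^{1/2}<7$, the induction and the lemma follow from (P4). ∎

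Let $\Theta^*$ be the set of parameters that pass the initial test and satisfy $(\mathrm R_n)$ for all $n\ge n_*$. We use an elementary covering fact. Suppose that every point of a set $E\subset\Theta$ has a relative interval neighbourhood $J$ with $|E\cap J|\le\lambda|J|$. Then $|E|\le2\lambda|\Theta|$, because a finite cover by intervals has a subcover of multiplicity at most two.

For $1\le i\le500$, let $E_i$ consist of the parameters whose critical orbit is regular up to its $i$th hit, at some time $n-1$, and satisfies $\operatorname{dist}(\xi_n,\mathbb Z)<2\rho$. A parameter outside all the $E_i$ passes the initial test.

Take $\theta_0\in E_i$ and $J$ from Lemma 12. The time of the $i$th hit is constant on $J$. By (13), the interval $\xi_n(J)$ has length $\gtrsim D_n/S_n\gtrsim A^{9/10}$. At most a proportion $5\rho$ of it lies within $2\rho$ of $\mathbb Z$. Hence $|E_i\cap J|\le35\rho|J|$, and
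$$\Big|\bigcup_iE_i\Big|\le35000\,\rho\,|\Theta|.$$

Next, let $E_n'$ consist of the parameters that pass the initial test and first violate the recurrence condition at time $n$. Take $\theta_0\in E_n'$. On the corresponding $J$ we have $|\xi_n'|\asymp D_n\ge A^{240}$, while $c$ has Lipschitz constant at most $A^3$. By Lemma 11(c),
$$\frac{|E_n'\cap J|}{|J|}\lesssim\frac{\delta_nS_n}{D_n}\le A^7\delta_n^{3/4}=A^{-2}n^{-3/2}.$$
Summing over $n$, we obtain $|\Theta\setminus\Theta^*|\le10^5\rho|\Theta|$.

### 3.4. Existence of an exact invariant measure

Fix $\theta\in\Theta^*$. Then $(\mathrm G_n)$ holds for all $n\ge1$, $D_n\ge n^{40}$ for large $n$, and every $p(d)$ is finite.

**Lemma 13.** *For every nondegenerate interval $J\subset I$ there is $n$ with $F^n(J)=I$.*

*Proof.* Suppose that $|J|<1$. As $F$ is a translation on $[0,\infty)$, some image of $J$ contains an interval of length $|J|/2$ in $[\xi_0,0]$.

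Cut this interval at $y_*$ and $c$. In the case of a piece in $N$, keep only its half farthest from $c$. We obtain an interval of length at least $|J|/16$ lying either in $[\xi_0,y_*]$ or in a set $\{y\in N:d/2\le|y-c|\le d\}$. By (P2) or Lemma 10, some image of it has length at least $6|J|$.

Thus some image of $J$ has length at least $1$. A further image then contains an interval of length $1/4$ in $[-2,-\rho]$. By (P3), the next image has length greater than $2$, so a later one contains $[-1,0]$. Finally, $F([-1,0])\supset[\xi_0,0]$ and $F([\xi_0,0])=I$. ∎

We use the following theorem of Rychlik [13].

*Let a map $G$ of a compact interval into itself be $C^1$ and monotone on each of countably many disjoint open intervals, whose union has full measure. Suppose that $\sup1/|G'|<1$. Suppose also that the sum, over these intervals, of the supremum and the variation of $1/|G'|$ is finite. Then $G$ has an ergodic invariant probability measure with bounded density.*

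*End of the proof of Theorem 9.* Define $G=F^\tau$ on $[\xi_0,0)\setminus\{c\}$ as follows. First apply $F$ if $y<y_*$, or $F^{p+1}$ with $p=p(|y-c|)$ if $y\in N$. Then apply neutral steps until the point is negative. We have $|G'|\ge100$ and $\tau\le p+A^2+2$.

Each level set of $p$ consists of at most two intervals. The number of neutral steps cuts each of them, and also $[\xi_0,y_*)$, into at most $A^2+2$ branches. On a level set we have $|y-c|\gtrsim S_{p+1}^{-1/2}$. So the supremum and the variation of $1/|F'|$ there are at most $C(A)S_{p+1}^{1/2}$.

On the image of the level set, $|(F^p)'|\asymp D_p$, and its logarithm has variation $O(1)$. This follows from (12), or from (P3) when $p=1$. The branches with a given $p$ therefore contribute at most $C(A)D_p^{-7/16}$ to Rychlik's sum, which converges.

Let $\hat m$ be the measure given by his theorem. For $p\ge2$, the level set has length $\lesssim S_p^{-1/2}\le AD_{p-1}^{-1/2}$. Hence $\tau$ is $\hat m$-integrable, and
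$$m=\Big(\int\tau\,d\hat m\Big)^{-1}\sum_{j\ge0}F^j_*\big(\hat m|_{\{\tau>j\}}\big)$$
is an ergodic, absolutely continuous, $F$-invariant probability measure on $I$. Since $\log|F'|$ is bounded above,
$$\chi=\int\log|F'|\,dm=\frac{\int\log|G'|\,d\hat m}{\int\tau\,d\hat m}>0.$$
In particular, $\log|F'|$ is $m$-integrable, and by (P2) so is $\log\omega$.

Pass to the natural extension, whose points are full orbits $(y_j)_{j\in\mathbb Z}$. By Birkhoff's theorem, the series
$$\sum_{j\ge1}\frac{\omega(y_{-j})}{|(F^j)'(y_{-j})|}$$
converges almost surely. Its value on the orbit shifted by $n$ is at least $S_n(y_0)/|(F^n)'(y_0)|$. By Poincaré recurrence, for $m$-almost every $y$ this quotient is bounded along a sequence $n_i\to\infty$. By (12), $F^{n_i}$ then maps shrinking neighbourhoods of $y$, with bounded distortion, onto intervals of length bounded below.

Let $m(E)>0$, and choose such a point $y$ which is also a Lebesgue density point of $E$. Along a subsequence, the image intervals contain a fixed interval $J$, and $|J\setminus F^{n_i}E|\to0$. By Lemma 13 and the Lipschitz continuity of $F$, there is $r$ with
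$$|I\setminus F^{n_i+r}E|\to0.\tag{16}$$

If $E$ belongs to the tail $\sigma$-algebra, then $E=F^{-n}(F^nE)$ for all $n$. So (16) gives $m(E)=m(F^{n_i+r}E)\to1$, and $m$ is exact.

If $m(E)=1$, apply (16) to the forward invariant set $\bigcap_{n\ge0}F^{-n}E$. This shows that $E$ has full Lebesgue measure in $I$. Thus $m$ is equivalent to Lebesgue measure. ∎

## 4. Chaotic behaviour in the Magomedov equation

*Proof of Theorem 2.* Take $\rho=10^{-5}\min(\delta,1)$. Choose $\theta_1$, $\varepsilon$ and $h$, in this order, so that Theorem 6, Lemma 8 and Theorem 9 apply. Let $\theta\in\Theta^*$.

Define $\iota:I\to C$ by $\iota(y)=U(\cdot,y)|_{[-h,0]}$. This map is continuous, and $\mathcal P\circ\iota=\iota\circ F$. Put $\mathcal A=\iota(I)$ and $\nu=\iota_*m$.

Every orbit of $F$ enters $I$, so Theorem 6 gives property 1 of Definition 1.

The system $(\mathcal P,\nu)$ is a factor of $(F,m)$ and is therefore exact. The segment $\iota(y)$ determines $u(T/2)$, and hence $F(y)$. So the fibres of $\iota$ have at most two points, and $\nu$ has no atoms. This is property 2.

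Fix $\psi\in C$. By Theorem 6, and because $F$ has only one critical point, each map $\kappa\mapsto y_n$ has nonzero derivative almost everywhere and pulls null sets back to null sets. Since $m$ is equivalent to Lebesgue measure, for almost every $\kappa$ the orbit $(y_n)$ enters $I$ at a point for which Birkhoff's theorem holds, both for all continuous functions and for $\log|F'|$. Also,
$$u(nT+T/2)=U(-T/2,y_{n+1}),\qquad \partial_yU(-T/2,y)=-e^{\gamma/2}(\Lambda^{-1})'(y),$$
and the last derivative is bounded and bounded away from zero on $I$. This proves property 3.

If $\kappa$ has a density, then so does every $y_n$, and the probability that $y_n\notin I$ tends to zero. By exactness and the reverse martingale theorem, the images under $F^n$ of any absolutely continuous probability measure on $I$ converge to $m$ in total variation. Property 4 follows.

Finally, by (P4), the function $\xi_1(\theta)-c(\theta)$ covers an interval of length $\gtrsim A$ in $(0,\infty)$. So it equals a positive integer $j$ for some $\theta$. Then $\xi_{j+1}=c$, and $F$ has a superattracting cycle. An attracting cycle persists for nearby $\theta$. Since $y_1$ is a continuous function of $u(T/2)$, and hence of $\psi$, the corresponding periodic solution attracts an open subset of $C$. ∎

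**Example 14.** Consider the sinusoidally forced equation
$$u'(t)=au(t)+b\max_{s\in[t-h,t]}u(s)+1-\sin t,$$
with initial data given at $t=\pi/2$. Here $T=2\pi$, $m_f=1/(4\pi^2)$ and $\theta=4\pi\alpha^2/h$. Thus
$$\alpha=\sqrt{\frac{\theta h}{4\pi}},\qquad b=-\frac1h-\zeta\sqrt{\frac{2\alpha}h},\qquad a=-b-\alpha .$$
The numbers $(\eta,\zeta,\theta)$ are smooth coordinates on the parameter space $\{a+b<0,\ h>0\}$. The conditions defining $\Theta^*$ are Borel in these coordinates. By Theorem 2 and Fubini's theorem, the equation is stochastic for a set of $(a,b,h)$ of positive Lebesgue measure. In suitable open boxes of these coordinates, the stochastic parameters have proportion as close to one as we wish.

## Appendix

Write $\zeta=\cos\vartheta$ and $\varepsilon=\sin\vartheta$, and put $Y_3=\int_0^tY_2$. Then
$$V(t)=-e^{\zeta t}\frac{\sin(\varepsilon t-\vartheta)}\varepsilon,\qquad Y_2=t-Y+2\zeta Y_1,\qquad Y_3=\frac{t^2}2-Y_1+2\zeta Y_2 .$$
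As $\varepsilon\to0$, these functions converge with all derivatives on bounded intervals, and $V\to(1-t)e^t$.

At $t=\pi/\varepsilon+s$, we have, with all derivatives and locally uniformly in $s$,
$$A^{-1}(Y,\,Y_1,\,Y_2,\,Y_3)\to\big(-s,\ 1-s,\ 2-s,\ 3-s\big)\,e^s.\tag{17}$$

*Proof of Lemma 4.* Put $\ell_1=(\pi+\vartheta)/\varepsilon>\pi/\varepsilon+1$. The function $V$ decreases on $[0,\pi/\varepsilon]$ and increases on $[\pi/\varepsilon,\ell_1]$. Its only zero in $(0,\ell_1)$ is $\vartheta/\varepsilon<2$. In particular, $Y_1>0$ on $(0,\ell_1]$.

Let $W=Y_1^2-YY_2$. From $Y'=2\zeta Y+1-Y_1$ we get $W'=2\zeta W+tY_1-Y_2$. Hence
$$e^{-2\zeta t}W(t)=\int_0^te^{-2\zeta s}\int_0^srY(r)\,dr\,ds .$$
The right-hand side increases on $[0,\pi/\varepsilon]$. Since $|Y(r)|\le re^{\zeta r}$, its total variation on $[\pi/\varepsilon,\infty)$ tends to $0$ with $\varepsilon$. Thus $W>0$ on $(0,\infty)$, and $W\gtrsim e^{2\zeta t}$ for $t\ge1$.

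The function $\sigma(t)=Y_2(t)/Y_1(t)$ has derivative $W/Y_1^2>0$ on $(0,\ell_1]$. It increases from $0$ to
$$\sigma(\ell_1)=\ell_1+e^{\zeta\ell_1}+2\zeta>\pi/\varepsilon+1.$$
Its inverse is the required simple zero $\ell(\sigma)<\ell_1$.

It remains to show that $\ell(\sigma)>\sigma$. If $\ell\le\pi/\varepsilon$, then $Y_1$ increases on $[0,\ell]$, so $Y_2(\ell)<\ell Y_1(\ell)$. If $\ell>\pi/\varepsilon$ and $\sigma\le4$, the inequality is obvious. Finally, (17) gives $\sigma(\pi/\varepsilon+1/2)\to3$. So $\sigma>4$ implies $\ell>\pi/\varepsilon+1/2>\sigma$. ∎

*Proof of Lemma 8.* By Theorem 7, it suffices to verify the assertions for $F_0$ with a margin in the inequalities, and to check that $F_0''\asymp1$ on $N$. The latter ensures that $F$ also has a single nondegenerate critical point, close to that of $F_0$.

For $x=-\sigma^2/2$ and $\ell=\ell(\sigma)$,
$$k=\sigma Y_2(\ell)-Y_3(\ell)-\frac{\sigma^2}2,\qquad k'=V(\ell),\qquad k''=\frac{YY_1^2}{\sigma W}(\ell).\tag{18}$$
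The first formula is checked by differentiation, using $Y_2(\ell)=\sigma Y_1(\ell)$.

*Property (P1).* For $\ell\le4$, the expression for $k''$ lies between two positive absolute constants; its limit at $\ell=0$ is $9$. For $4\le\ell\le\ell_1$, we have $|Y|,Y_1\lesssim\varepsilon^{-1}e^{\zeta\ell}$, $W\gtrsim e^{2\zeta\ell}$ and $e^{\zeta\ell}\lesssim A$. Hence $|k''|\lesssim\varepsilon^{-3}A$. After integration, this gives (P1), since $\varepsilon^{-3}=o(A)$.

*Property (P3).* For $s<1$, (17) gives $\sigma(\pi/\varepsilon+s)\to1+1/(1-s)$. Substituting in (18), we find that
$$A^{-1}k(-\sigma^2/2)\to K(\sigma):=(\sigma-1)\exp\Big(1-\frac1{\sigma-1}\Big)\tag{19}$$
in $C^2$ on compact subsets of $(1,\infty)$. Note that $K'>0$. Take $\theta_1\ge2/\rho$. Then $y\in[-2,-\rho]$ corresponds to $2\le\sigma\le\sqrt{8\theta_1}$, and (P3) follows from (19).

*Property (P2).* Put $y_*=-\sigma(4)^2/(2\theta)$. The interval $N$ corresponds to $0<\ell\le4$. There $k''\asymp1$, $|k|$ is bounded by an absolute constant, and $k'$ vanishes at $\ell=\vartheta/\varepsilon\to1$. For large $\theta_1$, this gives all the assertions on $N$.

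We have $V(4)\to-3e^4<-150$. At $y=-2$, (19) gives $V(\ell)\asymp-A$. Since $V$ first decreases and then increases, $F_0'\le-150$ on $[-2,y_*]$. Farther to the left, $4<\ell<\ell_1$, so $F_0'<0$.

*Property (P4).* Put $k_0=-\min k$, which has a finite limit as $\varepsilon\to0$. Then
$$\xi_0=-1-\frac{k_0}\theta,\qquad \xi_1=\frac{k(-\theta-k_0)}\theta-1 .$$
In particular, $|\xi_0'|\lesssim1$. By (19), as $\varepsilon\to0$,
$$\frac{\xi_1'}A=\frac d{d\theta}\,\frac{K(\sqrt{2\theta+2k_0})}{\theta}+o(1).$$
As $\theta\to\infty$, the derivative on the right is asymptotic to $-(e/\sqrt2)\,\theta^{-3/2}$. Since $2^{3/2}<3$, (P4) follows when $\theta_1$ is large and $\varepsilon$ is small. ∎
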